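# A direct proof of ellipticity for spherical Radon transforms with smoothly varying radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ integrate a function on $\mathbb R^n$ over the spheres with center $y$ and radius $r(y)$. Webber and Quinto characterized the Bolker condition for $R$ and, using the calculus of Fourier integral operators, gave conditions under which $R^*R$ is an elliptic pseudodifferential operator. We give a short proof of these results that does not use that calculus. In polar coordinates about the midpoint of two nearby points, the kernel of $R^*R$ is exactly a weighted average of delta functions of hyperplanes, and its symbol can be read off. We also supply a necessary hypothesis that is missing from the original statement.

**Keywords:** spherical Radon transform, Bolker condition, normal operator

## 1. Introduction

This paper gives an elementary proof of the main microlocal results of Webber and Quinto [14]. They concern the transform $R$ that integrates over the spheres $S(y)$ with center $y\in\mathbb R^n$ and smooth radius $r(y)>0$. This transform models several scanners in Compton scatter tomography (CST) and ultrasound reflection tomography (URT).

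In [14, Theorems 3.2, 3.4 and 3.6], the Bolker condition for $R$ on an open set $\Omega$ is described in terms of $|\nabla r|$ and the chords of $S(y)$ through the point $y-r(y)\nabla r(y)$. Under a uniform bound on $|\nabla r|$, it is then shown that $R^*R$ is an elliptic pseudodifferential operator ($\Psi$do) of order $1-n$ [14, Theorem 3.10]. The analytic part of that proof is an appeal to Guillemin's theorem on normal operators [4, 11], which rests on the composition theorem for Fourier integral operators. Recent treatments of the general theory follow the same route [2, 8].

In [1], Beylkin analyzes kernels directly for families of hypersurfaces given as level sets $\varphi(x,\theta)=s$. The proof closest to ours is that of Homan and Zhou [6, Section 4], in Beylkin's setting. They use nonstationary phase away from the diagonal, and they linearize the phase near it by Kuranishi's change of variables. The spheres $S(y)$ are not given in that form. We borrow from these papers the division into two regions and the polar substitution $\xi=\sigma\omega$. The description of the Bolker condition as an absence of conjugate pairs is known in general [9, Section 3].

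For spheres, no linearization is needed. The difference $|y-x'|^2-|y-x|^2$ equals $2(x-x')\cdot(y-m)$, where $m$ is the midpoint of $x$ and $x'$. This identity is a familiar tool when the centers lie on a hypersurface and the radii are free [3, 5], a setting in which Nguyen [10] also treats the reconstruction operator directly as a $\Psi$do. We apply the identity to the equations $x\in S(y)$ and $x'\in S(y)$. Their difference gives a linear phase, and their mean determines $|y-m|$. The result is an exact formula for the kernel near the diagonal, with a homogeneous amplitude. The argument uses only the implicit function theorem and Fourier inversion in one variable.

One correction to [14, Theorem 3.10] is needed. Its hypotheses allow a component of $\Omega$ that meets none of the spheres, and $R$ annihilates every function supported in such a component (Example 3.6). We prove the theorem in all other cases, which are all the cases in which it is true.

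Section 2 fixes conventions. Section 3 contains the theorems and their proofs, including the version with a cutoff from [14, Proposition 3.15]. Section 4 applies them to stability and to the three scanners of [14].

## 2. Definitions

Throughout, $n\ge2$, and $\mathcal D'$ and $\mathcal E'$ denote distributions and compactly supported distributions.

Let $G$ be a smooth map into $\mathbb R^k$ whose differential has rank $k$ on $G^{-1}(0)$. The measure $\delta(G)$ is defined by using the components of $G$ as $k$ of the local coordinates and setting them to zero. It does not depend on the remaining coordinates [7, Theorem 6.1.2]. The change of variables formula gives
$$\delta(AG)=|\det A|^{-1}\delta(G) \tag{2.1}$$
for a smooth invertible matrix function $A$. We write $\delta(G_1)\delta(G_2)$ for $\delta(G_1,G_2)$.

**Lemma 2.1.** *Let $G(v,u)\in\mathbb R^k$ and $b(v,u)\in\mathbb C$ be smooth, and put $Z=G^{-1}(0)\cap\operatorname{supp}b$. Suppose that $d_uG$ has rank $k$ on $Z$, and that the projection $(v,u)\mapsto v$ is proper on $Z$. Then $\int b\,\delta(G)\,du$ is a smooth function of $v$.*

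*Proof.* Locally in $v$, a finite partition of unity reduces to the case in which $b$ has compact support in a chart where $G$ can replace $k$ of the coordinates $u$. The integral is then $\int\tilde b(v,0,u')\,du'$, with $\tilde b$ smooth and compactly supported. ∎

**Definition 2.2** (see [12, Chapter I]). An operator on an open set $\Omega\subset\mathbb R^n$ is a *classical $\Psi$do of order $\mu$* if its kernel is smooth off the diagonal and, near the diagonal, differs by a smooth function from
$$(2\pi)^{-n}\int_{\mathbb R^n}e^{i(x-x')\cdot\xi}\,a(x,x',\xi)\,d\xi, \tag{2.2}$$
where $a$ is a classical symbol of order $\mu$. Its *principal symbol* is the term of degree $\mu$ in $a(x,x,\xi)$. The operator is *elliptic* if this term has no zero with $\xi\ne0$.

An amplitude $a$ that is smooth for $\xi\neq0$ and homogeneous of degree $\mu>-n$ may be used in (2.2). It is integrable near $\xi=0$, so cutting it off there changes the kernel by a smooth function.

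## 3. The transform with smoothly varying radius

Let $r:\mathbb R^n\to(0,\infty)$ be smooth, and let $\Omega\subset\mathbb R^n$ be open. Put
$$\Psi(y,x)=|x-y|^2-r(y)^2,\qquad S(y)=\{x:\Psi(y,x)=0\},\qquad z(y)=y-r(y)\nabla r(y).$$
Then
$$\nabla_x\Psi=2(x-y),\qquad \nabla_y\Psi=2(z(y)-x), \tag{3.1}$$
and the transform is
$$Rf(y)=\int_{S(y)}f\,dS=\int 2r(y)\,\delta(\Psi(y,x))f(x)\,dx. \tag{3.2}$$
By (3.1), the canonical relation of the phase $\sigma\Psi$ is
$$\mathcal C=\big\{\big(y,\,2\sigma(z(y)-x);\ x,\,2\sigma(y-x)\big):\ x\in S(y),\ \sigma\in\mathbb R\setminus\{0\}\big\}.$$
It is parametrized by $(y,x,\sigma)$. Let $\Pi_L$ and $\Pi_R$ be its projections to the first and second covectors, and let $\mathcal C_\Omega$ be the part where $x\in\Omega$. The *Bolker condition* holds on $\Omega$ if $\Pi_L$ is an injective immersion on $\mathcal C_\Omega$.

### 3.1. The Bolker condition

**Theorem 3.1.** *The map $\Pi_L$ is an immersion on $\mathcal C$ if and only if*
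$$|\nabla r(y)|<1\quad\text{for all }y\in\mathbb R^n. \tag{3.3}$$
*In that case $\Pi_L$ is two-to-one. The preimages of $(y,\eta)$ lie over the two ends of the chord of $S(y)$ through $z(y)$ parallel to $\eta$. Hence, given (3.3), the Bolker condition holds on $\Omega$ if and only if*
$$\text{for every }y,\text{ no chord of }S(y)\text{ through }z(y)\text{ has both ends in }\Omega. \tag{3.4}$$

*Proof.* Since $\Pi_L$ preserves $y$, we fix $y$ and consider the map $(x,\sigma)\mapsto2\sigma(z-x)$ on $S(y)\times(\mathbb R\setminus\{0\})$. The range of its differential is $T_xS(y)+\mathbb R(z-x)$. So the differential is invertible exactly when $z$ is not on the hyperplane tangent to $S(y)$ at $x$. These hyperplanes fill the complement of the open ball bounded by $S(y)$. Thus the map is an immersion exactly when $z$ is in that ball. As $|z-y|=r|\nabla r|$, this is (3.3).

For $\eta\ne0$, the equation $2\sigma(z-x)=\eta$ requires $x\in z+\mathbb R\eta$. A line through the interior point $z$ meets $S(y)$ in exactly two points, and each of them determines $\sigma$. ∎

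### 3.2. The normal operator

From now on assume (3.3). Then $\nabla_y\Psi\neq0$ when $x\in S(y)$. By Lemma 2.1, both $R$ and its adjoint $R^*$ map $C_c^\infty$ to $C^\infty$, so by duality both extend to maps $\mathcal E'\to\mathcal D'$.

For $A\subset\mathbb R^n$, let $Y_A=\{y:S(y)\cap A\ne\emptyset\}$. Call $h\in C^\infty(\mathbb R^n)$ *admissible* if $\operatorname{supp}h\cap Y_B$ is compact for each compact $B\subset\Omega$. Since $\operatorname{supp}Rf\subset Y_{\operatorname{supp}f}$, the operator
$$\mathcal N=R^*hR:\mathcal E'(\Omega)\to\mathcal D'(\Omega)$$
is then defined.

**Theorem 3.2.** *Assume (3.3) and (3.4), and let $h$ be admissible. Then $\mathcal N$ is a classical $\Psi$do of order $1-n$ on $\Omega$, with principal symbol*
$$p(x,\xi)=\Big(\frac{2\pi}{|\xi|}\Big)^{n-1}\sum_{\substack{y\in x+\mathbb R\xi\\ x\in S(y)}}\frac{h(y)\,r(y)^n}{r(y)-(y-x)\cdot\nabla r(y)}. \tag{3.5}$$

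*Proof.* It suffices to work on a relatively compact open subset $U$ of $\Omega$. There $\mathcal N$ and $p$ depend only on the values of $h$ near $Y_{\overline U}$, so we may assume that $h$ has compact support. Inserting (3.2) into $\int(\mathcal Nf)g\,dx=\int h\,Rf\,Rg\,dy$ shows that the kernel of $\mathcal N$ is
$$K(x,x')=\int 4h(y)r(y)^2\,\delta(\Psi(y,x))\,\delta(\Psi(y,x'))\,dy. \tag{3.6}$$
The integrand is a well-defined measure in $(y,x,x')$, because $\nabla_x\Psi\ne0$ on the spheres, and $K$ is its push-forward to $(x,x')$.

*Off the diagonal.* Let $x\ne x'$ be points of $\Omega\cap S(y)$. By (3.4), $z(y)$ is not on the line through them. So the $y$-gradients $2(z(y)-x)$ and $2(z(y)-x')$ of the two functions in (3.6) are independent. By Lemma 2.1, $K$ is smooth for $x\neq x'$.

*Near the diagonal.* Choose $\epsilon>0$ with $\epsilon^2<4r^2(1-|\nabla r|^2)$ on $\operatorname{supp}h$, and let $|x-x'|<\epsilon$. Use polar coordinates about the midpoint:
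$$y=\tfrac12(x+x')+t\omega,\qquad \omega\in S^{n-1}.$$
The mean and the difference of the two functions in (3.6) are
$$
\begin{aligned}
F:=\tfrac12\big(\Psi(y,x)+\Psi(y,x')\big)&=t^2+\tfrac14|x-x'|^2-r(y)^2,\\
\Psi(y,x')-\Psi(y,x)&=2t\,(x-x')\cdot\omega .
\end{aligned}
$$
Where $F=0$ and $y\in\operatorname{supp}h$, we have $r^2\ge t^2>r^2-\epsilon^2/4>r^2|\nabla r|^2$. Hence $t$ stays in a compact subset of $(0,\infty)$ there, and
$$\partial_tF=2(t-r\,\omega\cdot\nabla r)>0. \tag{3.7}$$

Passing to the mean and the difference is a linear change of determinant one. By (2.1) and $dy=t^{n-1}dt\,d\omega$, formula (3.6) therefore becomes
$$K(x,x')=\int_{S^{n-1}}w(x,x',\omega)\,\delta\big((x-x')\cdot\omega\big)\,d\omega,\qquad w=\int_0^\infty 2hr^2t^{n-2}\,\delta(F)\,dt. \tag{3.8}$$
The weight $w$ is smooth, by (3.7) and Lemma 2.1.

Now write $\delta(s)=(2\pi)^{-1}\int e^{i\sigma s}\,d\sigma$, and put $\xi=\sigma\omega$ on each of the half-lines $\pm\sigma>0$. These steps are justified by pairing with a test function of $(x,x')$, after which the integrand decays rapidly in $\sigma$, uniformly in $\omega$. We find that $K$ equals (2.2) exactly, with
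$$a(x,x',\xi)=\Big(\frac{2\pi}{|\xi|}\Big)^{n-1}\Big[w\Big(x,x',\frac{\xi}{|\xi|}\Big)+w\Big(x,x',-\frac{\xi}{|\xi|}\Big)\Big].$$
This amplitude is smooth for $\xi\ne0$ and homogeneous of degree $1-n$. So $\mathcal N$ is a classical $\Psi$do of that order.

When $x'=x$, the equation $F=0$ says that $t=r(y)$, that is, $x\in S(y)$. By (3.7), each root contributes $hr^n/(r-(y-x)\cdot\nabla r)$ to $w(x,x,\omega)$. This gives (3.5). ∎

**Remark 3.3.** The centers $y$ in (3.5) correspond exactly to the preimages of $(x,\xi)$ under $\Pi_R$, and the denominators are positive by (3.3). So for $h\ge0$, the operator $\mathcal N$ is elliptic if and only if every $(x,\xi)$ with $x\in\Omega$ and $\xi\neq0$ has a preimage with $h(y)>0$. Together with Theorems 3.1 and 3.2, this gives [14, Proposition 3.15]. The proof also allows any further smooth factor in (3.6), so it covers weighted transforms and backprojections.

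### 3.3. Surjectivity of $\Pi_R$ and ellipticity

It remains to find the spheres through a given point. The point $x+t\omega$, with $t>0$ and $\omega\in S^{n-1}$, is the center of a sphere through $x$ exactly when
$$t=r(x+t\omega). \tag{3.9}$$
By (3.3), the function $t-r(x+t\omega)$ has positive $t$-derivative. Thus (3.9) has at most one solution, and $\Pi_R$ is at most two-to-one.

**Lemma 3.4.** *Assume (3.3). Suppose that $|\nabla r|\le C<1$ on $Y_\Omega$, and that each component of $\Omega$ meets some $S(y)$. Then (3.9) has a smooth solution $t(x,\omega)$ on all of $\Omega\times S^{n-1}$.*

*Proof.* Let $E\subset\Omega\times S^{n-1}$ be the set where a solution exists. By the implicit function theorem, $E$ is open and $t$ is smooth on it. By hypothesis, $E$ meets every component of $\Omega\times S^{n-1}$.

Suppose that a smooth path $(x(s),\omega(s))$ in $\Omega\times S^{n-1}$ starts in $E$ and first leaves it at $s=s_0$. For $s<s_0$ we have $x+t\omega\in Y_\Omega$, so differentiating (3.9) gives
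$$(1-C)|\dot t|\le|\dot x|+t|\dot\omega|.$$
By Gronwall's inequality, $t$ stays bounded as $s\uparrow s_0$. Any limit point of $t$ solves (3.9) at $s_0$, a contradiction. Hence $E=\Omega\times S^{n-1}$. ∎

We can now prove the main theorem.

**Theorem 3.5.** *Assume (3.3) and (3.4). Suppose that $|\nabla r|\le C<1$ on $Y_\Omega$, and that each component of $\Omega$ meets some $S(y)$. Then $R$ maps $\mathcal E'(\Omega)$ into $\mathcal E'(\mathbb R^n)$, and $\Pi_R:\mathcal C_\Omega\to T^*\Omega\setminus0$ is surjective and two-to-one. Moreover, $R^*R:\mathcal E'(\Omega)\to\mathcal D'(\Omega)$ is an elliptic $\Psi$do of order $1-n$.*

*Proof.* For compact $B\subset\Omega$, the set $Y_B$ is the image of $B\times S^{n-1}$ under $(x,\omega)\mapsto x+t(x,\omega)\omega$. It is compact by Lemma 3.4, so $h=1$ is admissible and Theorem 3.2 applies. By the same lemma, the sum (3.5) has exactly two terms, one for each of $\omega=\pm\xi/|\xi|$. Both are positive. ∎

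**Example 3.6.** The assumption on the components of $\Omega$ does not appear in [14, Theorems 3.9 and 3.10], but it cannot be omitted. Let $r(y)=1+\sqrt{1+|y|^2}$, and let $\Omega$ be the open unit ball. Then (3.3) holds, and $|x-y|<1+|y|<r(y)$ for all $x\in\Omega$. So $Y_\Omega$ is empty and the other hypotheses hold vacuously, yet $R=0$ on $\mathcal E'(\Omega)$.

In general, $R$ vanishes on any component that meets no sphere, so the assumption is necessary for ellipticity. It is automatic if $|\nabla r|\le C<1$ on all of $\mathbb R^n$, since (3.9) is then solvable by the intermediate value theorem.

## 4. Applications in CST and URT

As in [14], ellipticity and injectivity give stability by a standard compactness argument (compare [13]). Here $\|\cdot\|_s$ is the norm of $H^s(\mathbb R^n)$.

**Corollary 4.1.** *In Theorem 3.2, suppose that $h\ge0$ and that $\mathcal N$ is elliptic. Let $B\subset\Omega$ be compact, and let $\phi\in C_c^\infty(\Omega)$ equal one near $B$. If $hR$ is injective on smooth functions supported in $B$, then for each $s\in\mathbb R$,*
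$$\|f\|_s\le C_s\|\phi\,\mathcal Nf\|_{s+n-1}\qquad\text{for all }f\in H^s\text{ supported in }B.$$

*Proof.* A parametrix gives $\|f\|_s\le C(\|\phi\mathcal Nf\|_{s+n-1}+\|f\|_{s-1})$. If the claim failed, this estimate and Rellich's theorem would produce $f\neq0$, supported in $B$, with $\phi\mathcal Nf=0$. By elliptic regularity $f$ is smooth. Then $\int h|Rf|^2=\int(\mathcal Nf)\bar f=0$, contrary to injectivity. ∎

We now check ellipticity for the three scanners of [14, Section 4]. The injectivity theorems and inversion formulas given there are separate results, which we do not reprove. Note that (3.4) holds whenever $\Omega$ is convex and contains none of the points $z(y)$.

### 4.1. Linear translation CST

Let $n=2$ and $r=\sqrt{y_2^2+\alpha^2}$ with $\alpha>0$, and let $\Omega=\{a<x_2<b\}$ with $a>0$. Then (3.3) holds, $z=(y_1,0)\notin\Omega$, and
$$\Psi=(x_1-y_1)^2+x_2^2-2x_2y_2-\alpha^2.$$
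Take $h=h(y_2)\ge0$ equal to one for $y_2\le b$ and to zero for large $y_2$. Since $y_2\ge-\alpha^2/(2a)$ on $Y_\Omega$, the radius is bounded on $\operatorname{supp}h\cap Y_\Omega$, so $h$ is admissible.

Each line through $x\in\Omega$ contains a ray from $x$ on which $y_2\le x_2$. Along this ray $\Psi(\cdot,x)$ starts negative and tends to $+\infty$. So (3.5) has a term with $h(y)=1$, and $\mathcal N$ is elliptic.

### 4.2. Rotational CST

Let $r=\sqrt{\alpha^2+(1-|y|)^2}$ with $\alpha>0$, and let $\Omega$ be the open unit ball. For $y\ne0$ we have $|\nabla r|<1$ and $z=y/|y|\notin\Omega$. Also
$$\Psi=2(|y|-x\cdot y)+|x|^2-1-\alpha^2.$$
This shows that $Y_B$ is a compact subset of $\{|y|>\alpha^2/4\}$ for each compact $B\subset\Omega$. The proof of Theorem 3.2 uses $r$ only near such sets, so it applies with $h=1$, although $r$ is not smooth at the origin. Along every ray from $x\in\Omega$, the function $\Psi(\cdot,x)$ starts negative and tends to $+\infty$. Hence $R^*R$ is elliptic.

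### 4.3. Constant radius

Here $z=y$, so the chords in (3.4) are diameters, and Theorem 3.5 applies on any open ball of radius $r$. Formula (3.5) gives $p=2(2\pi r/|\xi|)^{n-1}$. As a check, for $n=3$ this is the nonoscillating part of the Fourier multiplier $\big(4\pi r\sin(r|\xi|)/|\xi|\big)^2$ of $R^*R$.

## 5. Conclusion

The hypotheses of Webber and Quinto each have one role in the kernel (3.6). The chord condition makes it smooth off the diagonal. The inequality $|\nabla r|<1$ gives the exact representation (3.8) near the diagonal. The uniform bound on $Y_\Omega$ extends the existence of one sphere through a component of $\Omega$ to all its points and directions, which removes the cutoff and makes the symbol positive.
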